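\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Spacings of integers with typically many prime factors]{A short proof of the Poisson law for integers with typically many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan proved that the gaps between integers $n$ for which $\om(n)$ is
close to $\log\log n$ follow the Poisson law. We give a short
elementary proof. One application of inclusion-exclusion replaces the
numbers of medium-sized prime factors of all the integers in a block by
independent Poisson variables, and the law of the gaps can then be read
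off. The proof also allows narrower ranges for $\om(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each positive integer is marked with a small probability
$\rho$, independently of the others. The chance that a given integer is
marked and the next $h$ are not is
\begin{align}
\label{coin} \rho(1-\rho)^h.
\end{align}
For $h=\lfloor \la/\rho\rfloor$ this is asymptotic to $\rho e^{-\la}$ as
$\rho\to0$. So a proportion about $e^{-\la}$ of the gaps between marked
integers exceed $\la$ times the mean gap. This is the Poisson law for
spacings.

Several arithmetic sequences imitate this model. Gallagher \cite{gall}
derived the Poisson law for the primes from a uniform version of the
Hardy-Littlewood conjectures. Kurlberg and Rudnick \cite{kurlrudn}
proved it for the squares modulo a square-free integer with many prime
factors. The sequence studied here is defined through $\om(n)$, the
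number of distinct primes dividing $n$. Write
\begin{align*}
L=\log\log x.
\end{align*}
By the theorem of Erd{\H o}s and Kac \cite{erdo}, the values of $\om(n)$
for $n\le x$ are approximately normal with mean and variance $L$. Khan
\cite{khan} selected the integers for which $\om(n)$ lies in a window
much shorter than the standard deviation. Fix $0<\de<1/2$ and put
\begin{align*}
W=\sqrt{\frac{\pi}{2}}\,L^{\de},\qquad
H=\frac{\sqrt{2\pi L}}{2W}=L^{1/2-\de}.
\end{align*}
Following \cite{khan}, call a positive integer $n<x^2$
\emph{$\de$-normal} if $|\om(n)-L|\le W$. List these integers as
$N_1<N_2<\cdots$ and set $\widetilde N_i=N_i/H$. We give a new proof of
the main theorem of \cite{khan}.

\begin{theorem}[Khan]\label{main}
Let $\la>0$ be fixed. As $x\to\infty$,
\begin{align*}
\frac1x\#\{i\le x:\widetilde N_{i+1}-\widetilde N_i>\la\}\sim e^{-\la}.
\end{align*}
\end{theorem}

\noindent We use only two properties of $W$, namely
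\begin{align}
\label{window} W/\log L\to\infty \quad\text{and}\quad W/\sqrt L\to0.
\end{align}
The theorem therefore holds for every such $W$, with
$H=\sqrt{2\pi L}/(2W)$. Khan conjectured that it also holds for
$W=\sqrt{\pi/2}$, and our method does not reach that case. For work on
exact values of $\om$ in short intervals see Goudout \cite{goud}, and at
two consecutive integers see Tao and Ter\"av\"ainen \cite{tao} and
Andreevski \cite{andr}.

The only earlier proof of Theorem \ref{main} that we know is Khan's. It
evaluates the joint characteristic function of a fixed number of shifts
of a truncated $\om$. Smoothing and Fourier inversion then give the
correlations of the $\de$-normal numbers. These give the moments of
their count in a short interval, from which the Poisson law is
recovered. We instead treat all the shifts in the interval at once, and
show that their truncated counts are independent up to a very small
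error, for every event. The spacing law is then just (\ref{coin}), and
the intermediate stages are not needed. The independence is also cheap
to prove, because we discard enough small primes that all errors can be
added in absolute value. Besides the Chinese Remainder Theorem, we quote
only the estimates of Mertens and Stirling,
\begin{align*}
\sum_{p\le t}\frac1p=\log\log t+O(1)\quad(t\ge2),\qquad
k!\sim\sqrt{2\pi k}\,(k/e)^k.
\end{align*}

The ingredients have the following sources. From \cite{khan} we take the
removal of both the small and the large primes, and the observation that
a remaining prime divides at most one shift. Comparison with an
independent model for all events simultaneously is the idea of Kubilius
\cite{kub}. Ford \cite{ford} used that model to approximate the numbers
of prime factors of one integer in disjoint sets by independent Poisson
variables, and Theorem \ref{indep} below is an analogue for consecutive
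integers. Truncated inclusion-exclusion goes back to Brun and
Bonferroni, and it is a standard tool for Poisson approximation. A
quantitative multivariate form appears in Alon and Lubetzky
\cite[Section 3]{alon}. No result of these works is assumed.

In what follows $p$ denotes a prime and $x$ is sufficiently large.
Implied constants and rates of convergence may depend on $\la$ and on
the choice of the function $W$.

\section{Independence across a block of consecutive integers}

We first reduce Theorem \ref{main} to the arithmetic version of
(\ref{coin}). Let $G_\la(M)$ be the number of $\de$-normal $n\le M$ such
that none of $n+1,\ldots,n+\lfloor\la H\rfloor$ is $\de$-normal. In
particular $G_0(M)$ counts all the $\de$-normal integers up to $M$.

\begin{theorem}\label{block}
Let $\la\ge0$ be fixed. For integers $M$ with $x\le M\le x^2/2$ we have
\begin{align*}
G_\la(M)\sim e^{-\la}M/H.
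\end{align*}
\end{theorem}

\noindent This implies Theorem \ref{main}. Indeed
$G_0(\lfloor 2xH\rfloor)\sim 2x$, so $N_{i+1}$ exists for every
$i\le x$. Now take $M=\lfloor xH\rfloor$. Since the gaps are integers,
$N_{i+1}-N_i>\la H$ holds exactly when none of the
$\lfloor\la H\rfloor$ integers following $N_i$ is $\de$-normal. Hence
\begin{align*}
\#\{i\le x:N_{i+1}-N_i>\la H\}
=G_\la(M)+O\big(|G_0(M)-x|+1\big)\sim e^{-\la}x.
\end{align*}

To prove Theorem \ref{block} we set
\begin{align*}
K=\lfloor L^2\rfloor,\qquad y=e^K,\qquad z=x^{1/(2K)},
\end{align*}
and let $\om(n;y,z)$ be the number of primes $p\mid n$ with $y<p\le z$.
By Mertens' estimate,
\begin{align}
\label{mu} \mu:=\sum_{y<p\le z}\frac1p=L-4\log L+O(1).
\end{align}
The following statement of independence is proved in the next section.

\begin{theorem}\label{indep}
Let $M\ge x$ and $0\le h\le\sqrt L$ be integers. Choose $n$ uniformly
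from $\{1,\ldots,M\}$, and let $X=(X_0,\ldots,X_h)$, where
$X_j=\om(n+j;y,z)$. Let $Y=(Y_0,\ldots,Y_h)$ have independent Poisson
coordinates of mean $\mu$. Then uniformly in $M$, $h$ and
$A\subset\mathbb Z_{\ge0}^{h+1}$,
\begin{align*}
\Prob(X\in A)=\Prob(Y\in A)+O(e^{-K/2}).
\end{align*}
\end{theorem}

To pass from Theorem \ref{indep} to Theorem \ref{block} we need two
lemmas. The first supplies the value of $\rho$ in (\ref{coin}).

\begin{lemma}\label{mass}
If $V\sim W$, then $\Prob(|Y_0-L|\le V)\sim1/H$.
\end{lemma}

\begin{proof}
There are $(2+o(1))W$ integers $k$ with $|k-L|\le V$. By (\ref{window})
and (\ref{mu}) they satisfy $k-\mu=o(\sqrt L)$ uniformly. For each of
them Stirling's formula gives
\begin{align*}
\frac{e^{-\mu}\mu^k}{k!}
\sim\frac{\exp\big(k-\mu-k\log(k/\mu)\big)}{\sqrt{2\pi k}}
=\frac{\exp\big(O((k-\mu)^2/\mu)\big)}{\sqrt{2\pi k}}
\sim\frac1{\sqrt{2\pi L}}.
\end{align*}
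The sum over $k$ is thus asymptotic to $2W/\sqrt{2\pi L}=1/H$.
\end{proof}

\noindent The second shows that the discarded primes rarely matter.

\begin{lemma}\label{discard}
Let $x\le M\le x^2/2$ and $R(n)=\om(n)-\om(n;y,z)$. The number of
$n\le 2M$ with $R(n)>10\log L$ is $O(M/L^2)$.
\end{lemma}

\begin{proof}
The number of square-free divisors of $n$ having no prime factor in
$(y,z]$ is $2^{R(n)}$. So by (\ref{mu}),
\begin{align*}
\sum_{n\le2M}2^{R(n)}
\le 2M\prod_{\substack{p\le x^2\\ p\notin(y,z]}}\Big(1+\frac1p\Big)
\ll Me^{L-\mu}\ll ML^4.
\end{align*}
Each $n$ with $R(n)>10\log L$ contributes at least $L^{10\log2}>L^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Let $h=\lfloor\la H\rfloor$. By (\ref{window}) we have $H\to\infty$ and
$H=o(\sqrt L)$, so Theorem \ref{indep} applies. Put
\begin{align*}
W_\pm=W\pm10\log L,\qquad \rho_\pm=\Prob(|Y_0-L|\le W_\pm).
\end{align*}
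For $n\le M$ and $0\le j\le h$ we have $n+j<2M\le x^2$. By Lemma
\ref{discard}, outside an event of probability $O((h+1)/L^2)=O(1/L)$ we
have $0\le R(n+j)\le10\log L$ for all these $j$, and then
\begin{align}
\label{sandwich}
|X_j-L|\le W_-\ \Longrightarrow\ n+j\text{ is $\de$-normal}
\ \Longrightarrow\ |X_j-L|\le W_+.
\end{align}
Apply Theorem \ref{indep} to the two events
\begin{align*}
|X_0-L|\le W_\pm\quad\text{and}\quad |X_j-L|>W_\mp\ \text{ for }1\le j\le h.
\end{align*}
Since the $Y_j$ are independent, we obtain
\begin{align*}
\rho_-(1-\rho_+)^h-O(1/L)\le\frac{G_\la(M)}{M}
\le\rho_+(1-\rho_-)^h+O(1/L).
\end{align*}
By (\ref{window}) we have $W_\pm\sim W$, so Lemma \ref{mass} gives
$\rho_\pm\sim1/H$. Thus $\rho_\pm\to0$ and $h\rho_\pm\to\la$. As
$1/L=o(1/H)$, both bounds are asymptotic to $e^{-\la}/H$.
\end{proof}

The abstract of \cite{khan} uses the condition
$|\om(n)-\log\log n|\le(\log\log n)^\de$ instead. The same proof covers
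this version, with $W=L^\de$. For $\sqrt x\le n\le x^2$ the endpoints of
this window are $L\pm W+O(1)$. So (\ref{sandwich}) still holds if we
take $W_\pm=W\pm11\log L$ and add $n<\sqrt x$ to the exceptional event.

\section{Proof of Theorem \ref{indep}}

In this section $a$, $k$ and $m$ denote vectors in
$\mathbb Z_{\ge0}^{h+1}$, and we write
\begin{align*}
|m|=\sum_{j=0}^h m_j,\qquad m!=\prod_{j=0}^h m_j!,\qquad
\binom km=\prod_{j=0}^h\binom{k_j}{m_j}.
\end{align*}
As usual $\binom{k_j}{m_j}=0$ when $m_j>k_j$. Summing the exponential
series in each coordinate gives
\begin{align}
\label{poisson} \E\binom Ym=\frac{\mu^{|m|}}{m!}.
\end{align}
We first check that $X$ satisfies nearly the same formula.

\begin{lemma}\label{moments}
Uniformly for $|m|\le K$,
\begin{align*}
\E\binom Xm=\frac{\mu^{|m|}}{m!}\big(1+O(K^2e^{-K})\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $r=|m|$. The integer $m!\binom Xm$ counts the sequences
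$p_1,\ldots,p_r$ of primes in $(y,z]$ whose first $m_0$ terms are
distinct divisors of $n$, whose next $m_1$ terms are distinct divisors
of $n+1$, and so on. Since $y>h$, no such prime divides two of
$n,\ldots,n+h$, so all $r$ primes are distinct. Conversely, for any
sequence of $r$ distinct primes, these divisibility conditions define
one residue class of $n$ modulo $p_1\cdots p_r$. Therefore
\begin{align*}
m!\,\E\binom Xm
=\sum_{\substack{y<p_1,\ldots,p_r\le z\\ \text{distinct}}}
\Big(\frac1{p_1\cdots p_r}+O\Big(\frac1M\Big)\Big).
\end{align*}
The error terms total $O(z^K/x)=O(x^{-1/2})=O(e^{-K})$. Without the
condition of distinctness the main terms would sum to $\mu^r$, and the
sequences with a repeated prime contribute at most
\begin{align*}
\binom r2\mu^{r-2}\sum_{p>y}\frac1{p^2}\ll K^2e^{-K}\mu^{r-2}.
\end{align*}
The lemma follows because $\mu\ge1$.
\end{proof}

\noindent Next we expand the indicator function of an arbitrary set in
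binomial coefficients, with a remainder of Bonferroni type.

\begin{lemma}\label{expand}
For every $A\subset\mathbb Z_{\ge0}^{h+1}$ there are numbers $c_m$ with
$|c_m|\le2^{|m|}$ such that, for all $k$,
\begin{align*}
\Big|\one_A(k)-\sum_{|m|<K}c_m\binom km\Big|
\le3^K\sum_{|m|=K}\binom km.
\end{align*}
\end{lemma}

\begin{proof}
Put $c_m=\sum_{a\in A}(-1)^{|m|-|a|}\binom ma$, so that
$|c_m|\le\sum_a\binom ma=2^{|m|}$. By the binomial theorem in each
coordinate, $\sum_m(-1)^{|m|-|a|}\binom ma\binom km$ is $1$ if $k=a$ and
$0$ otherwise. Summing over $a\in A$ gives the finite expansion
\begin{align*}
\one_A(k)=\sum_mc_m\binom km.
\end{align*}
Let $s=|k|$. If $s<K$, the terms with $|m|\ge K$ vanish and we are done.
Suppose that $s\ge K$. Vandermonde's identity gives
$\sum_{|m|=r}\binom km=\binom sr$. For $r\le K$ we also have
$\binom sr\le\binom sK\binom Kr$, since each $r$-element subset of an
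$s$-element set lies in some $K$-element subset. The left side of the
lemma is therefore at most
\[
1+\sum_{r=0}^{K-1}2^r\binom sr
\le\binom sK\sum_{r=0}^K2^r\binom Kr
=3^K\sum_{|m|=K}\binom km.\qedhere
\]
\end{proof}

\subsection*{Completion of the proof}

Let $\nu=(h+1)\mu$. Then $\nu\ll L^{3/2}$, so $\nu=o(K)$. By the
multinomial theorem,
\begin{align*}
\sum_{|m|=r}\frac{\mu^{|m|}}{m!}=\frac{\nu^r}{r!}.
\end{align*}
Use Lemma \ref{expand} with $k=X$ and with $k=Y$, take expectations, and
subtract. By (\ref{poisson}) and Lemma \ref{moments},
\begin{align*}
|\Prob(X\in A)-\Prob(Y\in A)|
&\ll K^2e^{-K}\sum_{r<K}\frac{(2\nu)^r}{r!}+\frac{(3\nu)^K}{K!}\\
&\le K^2e^{2\nu-K}+\Big(\frac{3e\nu}{K}\Big)^K\ll e^{-K/2}.
\end{align*}
This proves Theorem \ref{indep}, and with it Theorems \ref{block} and
\ref{main}. \qed

\begin{thebibliography}{10}

\bibitem{alon} N. Alon and E. Lubetzky, \emph{Poisson approximation for
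non-backtracking random walks}, arXiv:0705.0867.

\bibitem{andr} J. Andreevski, \emph{A joint local limit theorem for
prime divisor counting functions}, arXiv:2610.28328.

\bibitem{erdo} P. Erd{\H o}s and M. Kac, \emph{The Gaussian law of
errors in the theory of additive number theoretic functions}, Amer. J.
Math. \textbf{62} (1940), 738--742.

\bibitem{ford} K. Ford, \emph{Joint Poisson distribution of prime
factors in sets}, arXiv:2006.12650.

\bibitem{gall} P. X. Gallagher, \emph{On the distribution of primes in
short intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{goud} \'E. Goudout, \emph{Lois locales de la fonction $\omega$
dans presque tous les petits intervalles}, Proc. Lond. Math. Soc.
\textbf{115} (2017), 599--637.

\bibitem{khan} R. Khan, \emph{Spacings between integers having typically
many prime factors}, Canad. Math. Bull. \textbf{53} (2010); arXiv
preprint, March 2008.

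\bibitem{kub} J. Kubilius, \emph{Probabilistic methods in the theory of
numbers}, Translations of Mathematical Monographs, vol.~11, American
Mathematical Society, 1964.

\bibitem{kurlrudn} P. Kurlberg and Z. Rudnick, \emph{The distribution of
spacings between quadratic residues}, Duke Math. J. \textbf{100} (1999),
211--242.

\bibitem{tao} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative
correlations and some problems on prime factors of consecutive
integers}, arXiv:2512.01739.

\end{thebibliography}

\end{document}
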